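\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\qed}{\hfill\rule{1ex}{1ex}\par\medskip}

\begin{document}

\title{Formally linearizable billiards\\ by completing the square}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\label{sec:intro}

Let $f$ be a negative function on a neighborhood of the origin in $\mR^n$, $n\ge1$, even in each of its arguments. We take the graphs of $f$ and $-f$ as two mirrors in $\mR^{n+1}$ and let a billiard particle travel between them. The chord which joins the mirrors over the points $x$ and $y$ has the length
\begin{equation}
\label{L}
  L(x,y) = \big(|x-y|^2 + (f(x)+f(y))^2\big)^{1/2}.
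\end{equation}
The projections $x(t)$, $t\in\mZ$, of the impact points of a trajectory make the total length $\sum_t L(x(t),x(t+1))$ stationary:
$$
  \partial_2 L(x(t-1),x(t)) + \partial_1 L(x(t),x(t+1)) = 0,
$$
where $\partial_1,\partial_2$ are the gradients in the first and the second argument. This recurrence defines a map $\hat\beta:(x(-1),x(0))\mapsto(x(0),x(1))$. Its fixed point $(0,0)$ represents the vertical trajectory of period two. The following question is due to Treschev.
\medskip

{\bf Q}. Given a rotation $\rho$ of $\mC^n$, are there mirrors for which $\hat\beta$ is conjugate to $\rho$ near the fixed point?
\medskip

The main theorem of \cite{T17} gives a positive answer in formal power series for every nonresonant $\rho$. The purpose of this note is a simpler proof of that theorem. We do not address the convergence of the series, which is conjectured in \cite{T17} for Diophantine frequencies.
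\medskip

{\bf The case $n=1$}. The formal solution was found in \cite{T13} and studied further in \cite{T15}. Its existence can also be deduced from the triangular relation between the Taylor coefficients of $f$ and the Birkhoff invariants, discovered by Colin de Verdi\`ere \cite{CdV}. Wang and Zhang \cite{WZ} gave another proof, by a KAM scheme which yields Gevrey estimates. Koval \cite{Koval} extended the construction to planar tables with less symmetry.
\medskip

{\bf The case of arbitrary $n$}. Here the only proof known to us is that of \cite{T17}. The difficulty is that the conjugacy equation has $n$ components, and their resonant terms impose up to $n$ conditions on a single coefficient of $f$. In \cite{T17} the equation is therefore rewritten in terms of 1-forms and replaced by a system for the oscillating part of a form and the mean value of $L$. Both equations are expanded in each degree, and a computed cancellation makes the system triangular.

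We do not expand the conjugacy equation at all. Instead we choose $f$ so that the total length becomes quadratic after a change of variables. This is one scalar equation. The mirror appears only on its left-hand side, and the change of variables only on its right-hand side, quadratically. In each degree it is solved by a division with remainder: the quotient gives the next term of the change of variables, and the remainder gives the next term of $f$. Thus there is no compatibility condition or cancellation to check. The conjugacy equation follows by the chain rule.

The ingredients have well-known origins. Completing the square degree by degree is the usual proof of the formal Morse lemma. Physicists use changes of variables in the same way to remove from a Lagrangian the terms which vanish on solutions of the linear equations of motion, see \cite{DS} and \cite[Appendix A]{KOS}. The fact that $x^{2s}$ has a nonzero mean along linear oscillations also underlies \cite{CdV,T13,T17}. We have not found the combination below in the literature. No result of the cited papers is used in the proof.

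In Section \ref{sec:conj} we write down the equations to be solved. Section \ref{sec:main} introduces the scalar equation and contains the only lemma. The theorem is stated and proved in Section \ref{sec:formal}. Section \ref{sec:other}, which is not needed for the theorem, describes all formal solutions.

\section{Conjugacy equation}
\label{sec:conj}

Let $\rho(z) = (\lambda_1z_1,\ldots,\lambda_nz_n)$, where $|\lambda_1|=\ldots=|\lambda_n|=1$. The vector $\lambda$ is called {\it nonresonant} if
$$
  \lambda^k = \lambda_1^{k_1}\cdots\lambda_n^{k_n}\ne1 \quad
  \mbox{for all } k\in\mZ^n\setminus\{0\}.
$$
In particular, then $\lambda_j\ne\bar\lambda_j$. A formal series $u=\sum u_{pq}z^p\bar z^q$ is {\it real} if $u_{qp}=\bar u_{pq}$. Its mean is $\langle u\rangle=\sum u_{ss}(z\bar z)^s$, so that $\langle u\circ\rho\rangle=\langle u\rangle$. A superscript $(m)$ denotes the homogeneous part of degree $m$.

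Let $\chi=(\chi_1,\ldots,\chi_n)$ be a vector of series in $z,\bar z$ without constant terms. The map $X=(\chi\circ\rho^{-1},\chi)$ satisfies $\hat\beta\circ X=X\circ\rho$ iff
\begin{equation}
\label{conj}
  E := \partial_2L(\chi\circ\rho^{-1},\chi) + \partial_1L(\chi,\chi\circ\rho) = 0.
\end{equation}
The theorem in \cite{T17} is stated for the system formed by the equation $E\cdot d\chi=\langle E\cdot d\chi\rangle$ (the mean of the 1-form over the rotations of $z_1,\ldots,z_n$) and by
\begin{equation}
\label{mean}
  \langle L(\chi\circ\rho^{-1},\chi)\rangle = L(0,0).
\end{equation}
We will obtain both (\ref{conj}) and (\ref{mean}), so that this system holds as well. As in \cite{T17}, the solution must have the following properties.
\medskip

{\bf (1)}. The series $f$ is real and contains only the monomials $x^{2s}=x_1^{2s_1}\cdots x_n^{2s_n}$.

{\bf (2)}. The series $\chi_j$ are real and contain only terms of odd degree.

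{\bf (3)}. The Jacobian of $X$ at the origin does not vanish.

\section{Main equation}
\label{sec:main}

\subsection{Local series}

From now on $x_j(t)$, $1\le j\le n$, $t\in\mZ$, are independent variables, and $x$ stands for $x(0)$. A {\it form} is a homogeneous polynomial in finitely many of these variables. A {\it local series} is a formal sum of forms, one in each degree. The shift $T:x(t)\mapsto x(t+1)$ acts on local series, and we write
$$
  u\sim v \quad\mbox{if}\quad u-v=Tw-w \quad\mbox{for some local series } w.
$$
This relation is linear and can be checked degree by degree. Clearly, $u\sim T^tu$ for all $t\in\mZ$.

We fix $f_0=f(0)<0$, put $\ell=L(0,0)=-2f_0$, and define an operator $A$ on vectors $u=(u_1,\ldots,u_n)$ of local series by
$$
  (Au)_j = \ell^{-1}\big((\lambda_j+\bar\lambda_j)u_j - Tu_j - T^{-1}u_j\big).
$$
Since $u_j\,Tv_j\sim v_j\,T^{-1}u_j$, we have
\begin{equation}
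\label{sym}
  u\cdot Av\sim v\cdot Au.
\end{equation}
Our main equation, for $f$ and a vector $\psi$ of real local series, is
\begin{equation}
\label{main}
  L(x,Tx)\sim \ell+\tfrac12\,\psi\cdot A\psi, \qquad
  \psi = x+\psi^{(3)}+\psi^{(5)}+\ldots
\end{equation}
It says that the total length is quadratic in the new variables $T^t\psi$.

\subsection{Division with remainder}

\begin{lem}
\label{lem:div}
Let $\lambda$ be nonresonant. For any real form $P$ of degree $2k>0$ there are a vector $\varphi$ of real forms of degree $2k-1$ and a real linear combination $g(x)$ of the monomials $x^{2s}$ of degree $2k$ such that
$$
  P\sim\varphi\cdot Ax+g(x).
$$
\end{lem}

{\it Proof}. We allow complex coefficients and take real parts at the end. For forms of degree $2k$ write $P\approx P'$ if $P-P'\sim\varphi\cdot Ax$ for some $\varphi$. As $u\,T^t(Ax)_j\sim(T^{-t}u)(Ax)_j$, the class of a form does not change when we transform it by means of the relations $T^t(Ax)_j=0$, that is,
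\begin{equation}
\label{rec}
  x_j(t+1)+x_j(t-1) = (\lambda_j+\bar\lambda_j)\,x_j(t).
\end{equation}
These relations express every variable through $x(0)$ and $x(1)$. Define linear forms $\zeta_j$ and their conjugates $\bar\zeta_j$ by
$$
  x_j(0)=\zeta_j+\bar\zeta_j, \qquad
  x_j(1)=\lambda_j\zeta_j+\bar\lambda_j\bar\zeta_j,
$$
which is possible because $\lambda_j\ne\bar\lambda_j$. Then $P$ reduces to a linear combination of monomials $M=\zeta^p\bar\zeta^q$. Moreover, (\ref{rec}) turns $T\zeta_j$ into $\lambda_j\zeta_j$ and $T\bar\zeta_j$ into $\bar\lambda_j\bar\zeta_j$. Hence
$$
  M\sim TM\approx\lambda^{p-q}M,
$$
and by nonresonance $M\approx0$ whenever $p\ne q$. Only the monomials $(\zeta\bar\zeta)^s$ remain. Each of them is equivalent to a multiple of $x^{2s}$, since
$$
  x^{2s}=(\zeta+\bar\zeta)^{2s}\approx
  \binom{2s_1}{s_1}\cdots\binom{2s_n}{s_n}\,(\zeta\bar\zeta)^s.
$$
Therefore $P\approx g(x)$. \qed

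\section{Formal solution}
\label{sec:formal}

\begin{theo}[Treschev \cite{T17}]
\label{theo:formal}
Let $\lambda$ be nonresonant, $f_0<0$, and $a_1,\ldots,a_n>0$. Then there are formal power series $f$ and $\chi$ with properties {\bf (1)}--{\bf (3)} which satisfy (\ref{conj}), (\ref{mean}) and begin with the terms
\begin{equation}
\label{initial}
  f^{(0)}=f_0, \qquad
  f^{(2)}=\sum_{j=1}^n\frac{2-\lambda_j-\bar\lambda_j}{-8f_0}\,x_j^2, \qquad
  \chi_j^{(1)}=\xi_j:=a_j(z_j+\bar z_j).
\end{equation}
\end{theo}

{\it Proof}. {\bf (a)} (The mirror). We solve (\ref{main}) degree by degree; only even degrees occur. Putting $f=f_0+h$ in (\ref{L}), we get
\begin{equation}
\label{expand}
  L(x,y)=\ell+\frac{|x-y|^2}{2\ell}-h(x)-h(y)+\ldots,
\end{equation}
where the omitted terms are at least quadratic in $|x-y|^2$, $h(x)$, $h(y)$. With $f^{(2)}$ from (\ref{initial}), equation (\ref{main}) holds in degrees 0 and 2, because
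$$
  L^{(2)}(x,Tx)\sim\frac{|x|^2-x\cdot Tx}{\ell}-2f^{(2)}(x)
  \sim\tfrac12\,x\cdot Ax.
$$
By (\ref{expand}) and (\ref{sym}), in degree $2k\ge4$ it reads
$$
  \psi^{(2k-1)}\cdot Ax+2f^{(2k)}(x)\sim P_k,
$$
where the real form $P_k$ depends only on $f^{(2m)}$ and $\psi^{(2m-1)}$ with $m<k$. Lemma \ref{lem:div} provides $\psi^{(2k-1)}$ and $f^{(2k)}$. By induction we obtain a solution of (\ref{main}) with property {\bf (1)}.
\medskip

{\bf (b)} (The conjugacy map). For a local series $u$ let $u|_\chi$ be the result of the substitution $x(t)=\chi\circ\rho^t$. Then $(Tu)|_\chi=u|_\chi\circ\rho$. We define $\chi$ by the equation $\psi|_\chi=\xi$, that is,
$$
  \chi=\xi-\psi^{(3)}|_\chi-\psi^{(5)}|_\chi-\ldots
$$
The terms of degree $m$ on the right involve only terms of $\chi$ of lower degree. So this equation determines $\chi$ recursively, with $\chi^{(1)}=\xi$ and with property {\bf (2)}. Property {\bf (3)} holds because the linear part of $X$ consists of $2\times2$ blocks with the determinants $a_j^2(\bar\lambda_j-\lambda_j)\ne0$. Finally, the identity $\xi_j\circ\rho+\xi_j\circ\rho^{-1}=(\lambda_j+\bar\lambda_j)\xi_j$ gives
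\begin{equation}
\label{zero}
  (T^tA\psi)|_\chi=0 \quad\mbox{for all } t\in\mZ.
\end{equation}

{\bf (c)} (The equations). By (\ref{main}) and (\ref{zero}), we have $L(\chi,\chi\circ\rho)=\ell+W\circ\rho-W$ for some series $W$. Taking the mean, we get (\ref{mean}).

Now apply to (\ref{main}) the variational derivative
$$
  \delta_iu=\sum_{t\in\mZ}\frac{\partial(T^tu)}{\partial x_i}, \qquad x_i=x_i(0).
$$
This sum is finite in each degree, and $\delta_i(Tw-w)=0$. By the chain rule and a shift of the summation index,
\begin{equation}
\label{chain}
  \big(\partial_2L(T^{-1}x,x)+\partial_1L(x,Tx)\big)_i
  =\sum_{t\in\mZ}T^tA\psi\cdot\frac{\partial(T^t\psi)}{\partial x_i}.
\end{equation}
After the substitution $x(t)=\chi\circ\rho^t$ the left-hand side becomes $E_i$, and the right-hand side vanishes by (\ref{zero}). This is (\ref{conj}). \qed

\section{Other solutions}
\label{sec:other}

The proof in \cite{T17} also shows how much freedom there is in the solution. This can be read off from (\ref{main}) as well. Let $f$ and $\psi$ be as above. We write $O_m$ for terms of degree at least $m$, and let $A$ act on series in $z,\bar z$ with $Tu=u\circ\rho$.

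\begin{prop}
Every pair $(\tilde f,\tilde\chi)$ with the properties listed in Theorem \ref{theo:formal} has $\tilde f=f$. The possible series $\tilde\chi$ are exactly the solutions of the equations
$$
  \psi_j|_{\tilde\chi}=z_jb_j+\bar z_j\bar b_j, \qquad j=1,\ldots,n,
$$
where $b_j$ is any series in $z_1\bar z_1,\ldots,z_n\bar z_n$ with the constant term $a_j$.
\end{prop}

{\it Proof}. Put $\eta=\psi|_{\tilde\chi}=\xi+O_3$. Since $\psi=x+O_3$, the right-hand sides of (\ref{chain}) evaluated at $\tilde\chi$ form a vector with the same lowest order term as $A\eta$.

Suppose that $\tilde f-f$ begins with a form $g\ne0$ of degree $2k\ge4$. By (\ref{expand}) and (\ref{main}), the chord length for $\tilde f$ satisfies
\begin{equation}
\label{tilde}
  \tilde L(x,Tx)\sim\ell+\tfrac12\,\psi\cdot A\psi-2g(x)+O_{2k+2}.
\end{equation}
Applying $\delta_i$ and using (\ref{conj}), we find $A\eta=O_{2k-1}$. As $\langle\xi\cdot A\eta\rangle=\langle\eta\cdot A\xi\rangle=0$, it follows that
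$$
  \langle\eta\cdot A\eta\rangle=\langle(\eta-\xi)\cdot A\eta\rangle=O_{2k+2}.
$$
Now (\ref{tilde}) and (\ref{mean}) give $\langle g(\xi)\rangle=0$. But $\langle\xi^{2s}\rangle$ is a positive multiple of $(z\bar z)^s$, so $g=0$, a contradiction.

Thus $\tilde f=f$, and (\ref{chain}) shows that (\ref{conj}) is equivalent to $A\eta=0$, which implies (\ref{mean}) as in step {\bf (c)}. By nonresonance, $A\eta=0$ means that $\eta_j$ contains only the monomials $z_j(z\bar z)^s$ and $\bar z_j(z\bar z)^s$. Each real $\eta$ of this kind with the linear part $\xi$ determines $\tilde\chi$ as in step {\bf (b)}. \qed

\end{document}
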